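\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\title{Degree and Crossing Number of 1-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study systems of simple closed curves on a closed surface of genus $g$ that pairwise intersect at most once. We prove that a curve in such a system meets at most $4g^2-2g$ others, and that $4g^2-4g$ is attained. We also prove that, for an absolute constant $C$, no such system with at least $Cg$ curves minimises the crossing number. This answers two questions of J\"org in the negative.
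\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about 1-systems: collections of non-contractible, pairwise non-homotopic simple closed curves on the closed orientable surface $\Sigma_g$ of genus $g$, any two of which intersect at most once. Their maximal size is the subject of a question of Juvan, Malni\v{c} and Mohar \cite{JMM} and of Farb and Leininger. Malestein, Rivin and Theran found the answer 12 in genus 2, and constructed 1-systems of $g^2+\frac52 g$ curves for $g\geq 4$ \cite{MRT}. Upper bounds of order $g^3$ and $g^2\log g$ are due to Przytycki \cite{Prz} and Greene \cite{Gre}. Aougab and Gaster reached the correct order with the bound $2016|\chi|^2+338|\chi|$, where $\chi=2-2g$ \cite{AG}.

The local form of the question asks for the \emph{degree} of a curve in a 1-system, that is, the number of other curves it meets. Let $\Delta(g)$ be the largest possible degree. Przytycki's cubic bound rests on the estimate $\Delta(g)\leq 4|\chi|(|\chi|+1)$, roughly $16g^2$, which comes from his exact count of arcs; degree estimates are also central to \cite{ABG}. Our first result determines $\Delta(g)$ up to an additive error of $2g$.

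\begin{thm}\label{thm:degree}
For every $g\geq 2$,
\[4g^2-4g\;\leq\;\Delta(g)\;\leq\;4g^2-2g.\]
\end{thm}

The lower bound is an explicit example, and the main point is the upper bound. It shows that the question of Farb and Leininger has the answer $4g^2+O(g)$ among systems whose members all cross a common curve once. We have not been able to remove this hypothesis, so the leading coefficient for arbitrary 1-systems is not determined here.

Our second result concerns the crossing number $\crn(\Gamma)$ of a system $\Gamma$, its total number of intersection points. J\"org introduced the minimum $\crn(k;g)$ over all systems of $k$ curves in $\Sigma_g$. She proved that $\crn(12;2)$ is realised by a maximal 1-system, namely the systoles of the Bolza surface \cite{Jor}. She then asked whether, in general, the systoles of a surface with the maximal number of systoles minimise the crossing number, and whether some maximal 1-system does \cite[Questions 1 and 2]{Jor}. Later work gave evidence in favour. For $k$ of size $g^{1+\alpha}$, the order of $\crn(k;g)$ is $k^2\log^2(k/g)/g$ \cite{HP,BJP}, and the systoles of congruence surfaces come close to this \cite{BBS,BP}. Nevertheless, large 1-systems always miss the minimum by a definite factor.

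\begin{thm}\label{thm:crossing}
There is an absolute constant $C$ such that every 1-system $\Gamma$ of $k\geq Cg$ curves in $\Sigma_g$ satisfies
\[\crn(\Gamma)\geq \tfrac{11}{10}\,\crn(k;g).\]
\end{thm}

Systoles form a 1-system, and Schmutz Schaller constructed closed hyperbolic surfaces of arbitrarily large genus with at least $g^{4/3-o(1)}$ systoles \cite{Sch}. Hence both questions have a negative answer.

\begin{cor}
For all large $g$, no 1-system of maximal size in $\Sigma_g$ minimises the crossing number. For infinitely many $g$, no hyperbolic surface of genus $g$ with the maximal number of systoles has a system of systoles that minimises the crossing number.
\end{cor}

To prove the upper bound in Theorem~\ref{thm:degree}, we attach to each curve the tensor product of its Fox derivative and its mod 2 homology class, and show that these vectors are linearly independent. Several ingredients are borrowed. The use of mod 2 homology goes back to \cite{MRT}, and multiplying two pairings so that each takes care of one kind of pair is the idea behind Haemers' rank bound \cite{Hae}. The twisted intersection numbers we use are Turaev's \cite{Tur}. Detecting independence by a quadratic form in characteristic 2 is a device of Papadakis and Petrotou \cite{PP}. Homologous curves are told apart by the bivector that appears in Johnson's formula for bounding pairs \cite{Joh}.

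Theorem~\ref{thm:degree} combines Propositions~\ref{prop:lower} and \ref{prop:upper}. In Section~\ref{section:short}, we bound the number of short curves of a 1-system in an arbitrary hyperbolic metric. Theorem~\ref{thm:crossing} then follows in Section~\ref{section:crossing} from Propositions~\ref{prop:crlower} and \ref{prop:crupper}.

\section{Systems of curves}

Throughout, $g\geq 2$. A \emph{curve} is a non-contractible simple closed curve in $\Sigma_g$, and a \emph{system} is a finite set of pairwise non-homotopic curves. We write $i(\alpha,\beta)$ for the geometric intersection number and, unless stated otherwise, take all curves in minimal position; see \cite{FM}. The \emph{crossing number} of a system $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ is
\[\crn(\Gamma)=\sum_{i<j} i(\gamma_i,\gamma_j),\]
and $\crn(k;g)$ is its minimum over all systems of $k$ curves.

Let $U=H_1(\Sigma_g;\F_2)$, with intersection form $u\cdot v$. For curves $\alpha,\beta$ of a 1-system,
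\begin{equation}\label{eq:mod2}
1+[\alpha]\cdot[\beta]=
\begin{cases}
1 & \text{if $\alpha$ and $\beta$ are equal or disjoint,}\\
0 & \text{if they cross.}
\end{cases}
\end{equation}

\section{A system of large degree}

Put $n=2g$ and $Z=\R/n\Z$. Take two copies $A_1,A_2$ of $Z\times[-1,1]$, slit both along the segments $[s,s+1]\times\{0\}$ with $s$ odd, and reglue them crosswise. The result is a double cover of the annulus, branched over the $n$ points $(y,0)$ with $y$ an integer. Let $B_i$ and $T_i$ be the bottom and top boundary circles of $A_i$. Attach round discs to $B_1$ and $T_2$. Attach an annulus $Q=Z\times[0,1]$ by gluing $Z\times\{0\}$ to $T_1$ and $Z\times\{1\}$ to $B_2$, using the identity of $Z$. We obtain a closed orientable surface of Euler characteristic $2-n$, hence of genus $g$. Let $\delta$ be the core of $Q$.

For real numbers $a<b<a+n$, let $Q[a,b]$ be the arc in $Q$ covered by the straight segment from $(a,0)$ to $(b,1)$ in $\R\times[0,1]$. Let $x\in \frac12+2\Z$ and $y\in\Z$ satisfy $x<y<x+n$. We define two simple closed curves, each made of four arcs.
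\begin{itemize}
\item The curve $\alpha(x,y)$ consists of the segment $\{x\}\times[-1,1]$ in $A_1$, the chord from $x$ to $y$ in the disc bounded by $B_1$, the preimage of $\{y\}\times[-1,0]$, and $Q[x,y]$.
\item The curve $\beta(x,y)$ consists of the segment $\{x\}\times[-1,1]$ in $A_2$, the chord from $x$ to $y$ in the disc bounded by $T_2$, the preimage of $\{y\}\times[0,1]$, and $Q[y,x+n]$.
\end{itemize}
Each of these curves crosses $\delta$ exactly once.

\begin{lem}\label{lem:construction}
Any two of these curves have intersection number at most 1. Moreover, $i(\alpha(x,y),\beta(x,y))=1$.
\end{lem}
\begin{proof}
Two arcs $Q[a,b]$ and $Q[a',b']$ with distinct endpoints cross if and only if one of the two intervals contains a translate of the other by a multiple of $n$. They then cross exactly once, and the chords of a disc with endpoints $a,b$ and $a',b'$ are disjoint.

Consider $\alpha(x,y)$ and $\alpha(x',y')$. If $x\not\equiv x'$ and $y\not\equiv y'$ modulo $n$, they can only meet in $Q$ and in the disc bounded by $B_1$, so they meet at most once. If only $x\equiv x'$, we move $x'$ slightly and argue in the same way.

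If only $y\equiv y'$, we may assume $x<x'<y=y'$. The preimage of $\{y\}\times[-1,0]$ passes through a branch point, so a parallel copy of it projects to an arc turning around that point. One such copy ends at $y-\eta$ on $B_1$ and at $y+\eta$ on $B_2$, for a small $\eta>0$. Use it for the second curve. The chords from $x$ to $y$ and from $x'$ to $y-\eta$ are disjoint, and so are $Q[x,y]$ and $Q[x',y+\eta]$. Thus the two curves are disjoint. Pairs of curves of type $\beta$ are treated symmetrically.

Finally, outside $Q$, the curves $\alpha(x,y)$ and $\beta(x',y')$ meet only if $y\equiv y'$, and then they cross once, at the branch point. In that case we may take $y=y'$, and the arcs $Q[x,y]$ and $Q[y,x'+n]$ are disjoint.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\Delta(g)\geq 4g^2-4g$.
\end{prop}
\begin{proof}
It remains to count homotopy classes. For $s\in\Z/n\Z$, let $c_s$ be the preimage of $[s,s+1]\times\{0\}$, a closed curve. Let $(e_s)$ be the standard basis of $\F_2^{n}$. The mod 2 intersection numbers with the curves $c_s$ are given, for both $\alpha(x,y)$ and $\beta(x,y)$, by the vector
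\[e_{x-1/2}+e_{y-1}+e_y.\]
These vectors have the form $e_s+e_{s\pm1}+e_r$, with $s$ odd and $r$ even. For each of the $g$ values of $s$, the $2g$ choices of sign and of $r$ give $2g-2$ distinct vectors, since only $e_s$ and $e_{s-1}+e_s+e_{s+1}$ occur twice. By Lemma~\ref{lem:construction}, each vector is realised by two curves that intersect once. We obtain $2g(2g-2)$ pairwise non-homotopic curves, which form a 1-system together with $\delta$.
\end{proof}

\section{Maximal degree}

Let $\gamma_1,\dots,\gamma_N$ be a 1-system, with $N\geq1$, whose curves all cross a curve $\delta$ exactly once. In particular, $\delta$ is non-separating. We orient $\delta$ and choose a point $p\in\delta$ lying on no $\gamma_i$. We assume that the $\gamma_i$ meet $\delta$ in distinct points, and number them in the order in which they are met starting from $p$.

Let $u_i\in U$ be the homology class of $\gamma_i$. Consider the symmetric bilinear form
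\[\langle u,v\rangle=u\cdot v+(u\cdot[\delta])(v\cdot[\delta]).\]
By \eqref{eq:mod2}, $\langle u_i,u_j\rangle$ is 0 if $\gamma_i$ and $\gamma_j$ cross, and 1 otherwise. We call a maximal set of indices with the same vector $u_i$ a \emph{class}.

\subsection{Homologous curves}

\begin{lem}\label{lem:region}
Let $j<j'$ be consecutive members of a class.
\begin{enumerate}[label=(\roman*)]
\item The curves $\gamma_j,\gamma_{j'}$ bound a subsurface $Y$ of positive genus that meets $\delta$ in the segment between them not containing $p$.
\item The subsurfaces obtained in this way from one class have disjoint interiors.
\item The indices $i$ with $j<i<j'$ and $\langle u_i,u_j\rangle=1$ form a union of classes.
\end{enumerate}
\end{lem}
\begin{proof}
The two curves are non-separating, and they are disjoint because $u_j\cdot u_j=0$. As they are homologous, they cut $\Sigma_g$ into two components. Each component contains one of the two segments into which they cut $\delta$. Neither is an annulus, which gives (i).

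A curve $\gamma_i$ disjoint from $\partial Y$ lies in $Y$ if and only if $j<i<j'$. So no curve of the class of $j$ enters the interior of $Y$. The subsurfaces in (ii) are therefore distinct components of $\Sigma_g$ cut along the curves of that class.

For (iii), let $\gamma_i$ lie in the interior of $Y$ and suppose $u_{i'}=u_i$. Then $\gamma_{i'}$ is disjoint from $\partial Y$ too. If it lay outside $Y$, the Mayer--Vietoris sequence would show that $u_i$ comes from $H_1(\partial Y;\F_2)$, so $u_i\in\{0,u_j\}$. This is impossible, since $u_i\cdot[\delta]=1$ and $j,j'$ are consecutive.
\end{proof}

Cut $\Sigma_g$ along $\delta$. We obtain a surface $S$ with boundary circles $\delta_0,\delta_1$, containing copies $p_0,p_1$ of $p$. By a \emph{path}, we mean a homotopy class of paths in $S$ with endpoints in $\{p_0,p_1\}$. We regard $\delta_0$ as a loop at $p_0$. We regard $\gamma_i$ as the path that runs from $p_0$ forward along $\delta_0$ to the curve, follows the curve to $\delta_1$, and runs back along $\delta_1$ to $p_1$.

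The surface $S$ deformation retracts onto a graph with vertices $p_0,p_1$ and edges $e_1,\dots,e_{2g}$. Closed up in $\Sigma_g$, these edges form a basis of $H_1(\Sigma_g;\Z)$. We write $[\sigma]\in\Z^{2g}$ for the class of a path $\sigma$ in this basis.

Let $K$ be the field of rational functions over $\F_2$ in variables $\pi_{ab}$, $1\leq a<b\leq 2g$, and let
\[R=K[[\eps]][t_1^{\pm1},\dots,t_{2g}^{\pm1}].\]
Besides its usual commutative product, $R$ carries the associative $K[[\eps]]$-bilinear product
\[t^m*t^{m'}=\prod_{a<b}(1+\eps\pi_{ab})^{m_bm'_a}\;t^{m+m'},\qquad m,m'\in\Z^{2g}.\]
The ring $(R,*)$ is an iterated skew Laurent extension of $K[[\eps]]$. It is therefore a Noetherian domain, and has a division ring of fractions \cite{GW}. In particular, any $d+1$ vectors in $R^d$ satisfy a non-trivial left linear relation. Note also that
\begin{equation}\label{eq:star}
f*t^m\equiv \big(f+\eps D_m f\big)\,t^m \pmod{\eps^2},\qquad D_m=\sum_{a<b}\pi_{ab}\,m_a\,t_b\frac{\partial}{\partial t_b}.
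\end{equation}

Define $\rho$ on paths by $\rho(e_a)=t_a$ and $\rho(\sigma\sigma')=\rho(\sigma)*\rho(\sigma')$. Put $\rho_i=\rho(\gamma_i)$ and $h_i=[\gamma_i]$. Then
\[\rho_i\equiv(1+\eps\omega_i)\,t^{h_i}\pmod{\eps^2},\]
where $\omega_i$ is an $\F_2$-linear combination of the $\pi_{ab}$. We identify such combinations with elements of $\Lambda^2U$, by letting $\pi_{ab}$ correspond to $[e_a]\wedge[e_b]$.

\begin{lem}\label{lem:area}
Let $j_1<\dots<j_r$ be a class. Then $h_{j_1}=\dots=h_{j_r}$, and the $r-1$ elements $\omega_{j_l}+\omega_{j_{l+1}}$ are linearly independent over $\F_2$.
\end{lem}
\begin{proof}
Let $j<j'$ be consecutive in the class, and let $Y$ be as in Lemma~\ref{lem:region}. Cutting $Y$ along $Y\cap\delta$ gives a subsurface of $S$ with one boundary component, which is freely homotopic to the loop $\gamma_{j'}\gamma_j^{-1}$. This loop is therefore a product of commutators $[\sigma_\nu,\tau_\nu]$, where the pairs $\sigma_\nu,\tau_\nu$ represent the handles of $Y$. In particular $h_j=h_{j'}$.

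By the definition of $*$, the element $\rho([\sigma,\tau])$ is central and congruent to $1+\eps\,[\sigma]\wedge[\tau]$ modulo $\eps^2$. Hence
\[\omega_j+\omega_{j'}=\sum_\nu[\sigma_\nu]\wedge[\tau_\nu].\]
By Lemma~\ref{lem:region}, these sums are non-empty, and the handles that occur for one class are pairwise disjoint. Their homology classes thus form a symplectic family in $U$, and the claim follows.
\end{proof}

\subsection{A linear relation}

A \emph{derivation} is a function $\lambda$ from paths to $R$ with
\[\lambda(\sigma\sigma')=\lambda(\sigma)+\rho(\sigma)*\lambda(\sigma').\]
Writing a path $\sigma$ as a word in the edges, we find a vector $\partial\sigma\in R^{2g}$, its Fox derivative, such that
\begin{equation}\label{eq:fox}
\lambda(\sigma)=\sum_a(\partial\sigma)_a*\lambda(e_a)\qquad\text{for every derivation $\lambda$.}
\end{equation}

\begin{lem}\label{lem:relation}
Suppose $N>4g^2-2g$. Then there are $a_1,\dots,a_N\in R$ and $x\in R\otimes U$, not all divisible by $\eps$, such that the vectors
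\[z_j=x+\sum_{i>j}a_iu_i,\qquad w_j=\sum_{i>j}(a_i*\rho_i)\,u_i\qquad(0\leq j\leq N)\]
satisfy
\begin{enumerate}[label=(\roman*)]
\item $z_0=x*\rho(\delta_0)$ and $w_0=0$,
\item $\langle w_j,u_j\rangle=\langle z_j,u_j\rangle*\rho_j$ for $1\leq j\leq N$.
\end{enumerate}
Here tensor products are over $\F_2$, and $\langle\,,\rangle$ is extended to $R\otimes U$ using the commutative product.
\end{lem}
\begin{proof}
Consider the vectors $\partial\gamma_i\otimes u_i$, together with the vectors $\partial\delta_0\otimes v$ for $v$ in a basis of $U$. These are $N+2g>4g^2$ vectors in $R^{2g}\otimes U\cong R^{4g^2}$, so they satisfy a non-trivial left linear relation. We divide it by the largest possible power of $\eps$. By \eqref{eq:fox}, we obtain $a_i$ and $x$ with
\begin{equation}\label{eq:relation}
\sum_i\big(a_i*\lambda(\gamma_i)\big)u_i+x*\lambda(\delta_0)=0
\end{equation}
for every derivation $\lambda$.

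For $q\in\{p_0,p_1\}$, let $\lambda(\sigma)$ be the sum of a term $1$ if $\sigma$ starts at $q$ and a term $\rho(\sigma)$ if $\sigma$ ends at $q$. This is a derivation, as the characteristic is 2. Inserting these two derivations in \eqref{eq:relation} gives (i).

For (ii), push the curve $\gamma_j$ off itself in the forward direction along $\delta$. This gives an arc $b$ in $S$ from $\delta_0$ to $\delta_1$. For $q\in b$, let $b_q$ run from $q$ along $b$ to $\delta_1$, and then back along $\delta_1$ to $p_1$. For a path $\sigma$ transverse to $b$, put
\[\lambda_j(\sigma)=\sum_{q\in\sigma\cap b}\rho(\sigma_qb_q),\]
where $\sigma_q$ is the part of $\sigma$ up to $q$. The two corners of a bigon contribute equal terms, so $\lambda_j$ is invariant under homotopy. It is a derivation, and $\lambda_j(\delta_0)=\rho_j$.

Now let $\langle u_i,u_j\rangle=1$, so that the curve $\gamma_i$ is disjoint from $b$. If $i\leq j$, the path $\gamma_i$ also misses $b$. If $i>j$, it meets $b$ once on $\delta_0$, contributing $\rho_j$, and once on $\delta_1$, contributing $\rho_i$. Insert $\lambda_j$ in \eqref{eq:relation} and pair with $u_j$. All curves crossing $\gamma_j$ drop out, and we are left with
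\[\sum_{i>j}\langle u_i,u_j\rangle\,a_i*(\rho_i+\rho_j)+\langle x,u_j\rangle*\rho_j=0.\]
This is (ii).
\end{proof}

\begin{prop}\label{prop:upper}
We have $N\leq 4g^2-2g$. Hence $\Delta(g)\leq 4g^2-2g$.
\end{prop}
\begin{proof}
Assume otherwise, and use the notation of Lemma~\ref{lem:relation}. We show that all $a_j$ and $x$ are divisible by $\eps$. A bar denotes reduction modulo $\eps$.

Put $y_j=\langle z_j,u_j\rangle$ and $y_j'=\langle z_{j-1},u_j\rangle=y_j+a_j$, and write $D_j$ for $D_{h_j}$. Using Lemma~\ref{lem:relation}(ii) and then \eqref{eq:star}, we get, modulo $\eps^2$,
\begin{align*}
\langle z_{j-1},w_{j-1}\rangle+\langle z_j,w_j\rangle
&=a_j\,(y_j*\rho_j)+y_j'\,(a_j*\rho_j)\\
&\equiv a_j^2\rho_j+\eps\,t^{h_j}\big(a_jD_jy_j+y_j'D_ja_j\big)\\
&= a_j^2\rho_j+\eps\,t^{h_j}\big(y_jD_jy_j+y_j'D_jy_j'\big).
\end{align*}
The sum of the left-hand sides over $j$ is zero, because $w_0=w_N=0$. In characteristic 2, we have $a_j^2\equiv\bar a_j^2$ modulo $\eps^2$. Comparing the coefficients of $1$ and $\eps$ gives
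\begin{gather}
\sum_j t^{h_j}\,\bar a_j^2=0,\label{eq:order0}\\
\sum_j t^{h_j}\big(\bar a_j^2\,\omega_j+\bar y_jD_j\bar y_j+\bar y_j'D_j\bar y_j'\big)=0.\label{eq:order1}
\end{gather}

In a square, all the $t_a$ have even exponents. By Lemma~\ref{lem:area}, $h_j$ is constant on each class, while different classes have different $h_j$ modulo 2. So \eqref{eq:order0} splits into one equation per class, and
\begin{equation}\label{eq:classsum}
\sum_{j\in J}\bar a_j=0\qquad\text{for every class $J$.}
\end{equation}

Fix a class $j_1<\dots<j_r$. For consecutive members $j<j'$, we have
\[y_j+y'_{j'}=\sum_{j<i<j'}\langle u_i,u_j\rangle\,a_i.\]
By Lemma~\ref{lem:region}(iii) and \eqref{eq:classsum}, it follows that $\bar y_j=\bar y'_{j'}$. Moreover, $\sum_l(\bar y_{j_l}+\bar y'_{j_l})=\sum_l\bar a_{j_l}=0$, so $\bar y_{j_r}=\bar y'_{j_1}$ as well. Since $h_j$ and $D_j$ are constant on the class, all terms of \eqref{eq:order1} involving $D_j$ cancel in pairs.

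What remains of \eqref{eq:order1} again splits into one equation per class:
\[\sum_{l=1}^r\bar a_{j_l}^2\,\omega_{j_l}=0.\]
With $s_l=\bar a_{j_1}+\dots+\bar a_{j_l}$, so that $s_r=0$, this reads
\[\sum_{l=1}^{r-1}s_l^2\,(\omega_{j_l}+\omega_{j_{l+1}})=0.\]
The operators $\partial/\partial\pi_{ab}$ annihilate squares. Applying them shows that the same equation holds in $K[t_1^{\pm1},\dots,t_{2g}^{\pm1}]\otimes\Lambda^2U$. By Lemma~\ref{lem:area}, all $s_l$ vanish. Hence $\bar a_j=0$ for every $j$.

Finally, Lemma~\ref{lem:relation}(i) now gives $\bar x\,(1+t^{[\delta]})=0$. As $[\delta]\neq0$, we get $\bar x=0$, a contradiction.
\end{proof}

\section{Short curves}\label{section:short}

A closed hyperbolic surface may have on the order of $g\,e^{\ell}$ simple closed geodesics of length at most $\ell$, up to factors subexponential in $\ell$. We show that for the curves of a 1-system, the exponent is halved. For systoles, this is due to Parlier \cite{Par}. The first lemma compares the ways in which curves branch off from one another, in the spirit of Przytycki's nibs \cite{Prz}. Triangulations need not be simplicial.

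\begin{lem}\label{lem:rank}
Let $\Gamma$ be a 1-system of closed geodesics that misses the vertices of a geodesic triangulation. Suppose that $\Gamma$ meets $E$ edges, and that each curve has at least $L\geq1$ and fewer than $2L$ crossings with the edges. Suppose also that the curves meeting any one edge span a subspace of $U$ of dimension less than $r$. Then $|\Gamma|\leq5Er$.
\end{lem}
\begin{proof}
A \emph{strand} at a co-oriented edge $e$ is a point where a curve crosses $e$, the curve being oriented by the co-orientation. Let $n_e$ be the number of strands at $e$, so that $\sum_e n_e\geq2L|\Gamma|$. Following a strand forward, we record at each triangle whether it turns left or right. This gives an infinite word in the letters $\mathsf l,\mathsf r$.

Distinct strands at $e$ have words that differ within the first $4L$ letters. Indeed, two sequences of periods less than $2L$ that agree in $4L$ consecutive terms are equal \cite{FW}, and two lifted geodesics crossing the same edges coincide.

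Order the strands at $e$ lexicographically, and let $B$ be the matrix \eqref{eq:mod2} on them. Then $\rk B\leq r$. Write $B=I+M+M^T$, with $M$ strictly lower triangular. Since $I+M^T$ is invertible, $\rk M\geq n_e-r$. For a word $w$, let $B(e,w)$ be the submatrix whose rows are the strands beginning with $w\mathsf r$ and whose columns are those beginning with $w\mathsf l$. These blocks tile the part below the diagonal, so
\begin{equation}\label{eq:blocks}
n_e-r\leq\sum_{|w|<4L}\rk B(e,w).
\end{equation}

A pair $(e,w)$ describes a route through the triangulation ending at a co-oriented edge $e'$. Fix $e'$ and the length $|w|$. The corresponding routes are ordered from left to right, according to where they diverge when followed backward from $e'$. Suppose one route is to the left of another. Then a curve that follows the first and turns right crosses every curve that follows the second and turns left, and the corresponding entries \eqref{eq:mod2} vanish.

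Thus the blocks $B(e,w)$ of these routes are the diagonal blocks of a block triangular matrix with entries \eqref{eq:mod2}. All curves involved meet $e'$, so the sum of the ranks of these blocks is at most $r$. There are $2E$ choices of $e'$ and at most $4L$ choices of $|w|$, taking $L$ to be an integer as we may. Summing \eqref{eq:blocks} over $e$ gives $2L|\Gamma|-2Er\leq 8LEr$.
\end{proof}

In the next two statements, all implied constants are absolute.

\begin{lem}\label{lem:triangulation}
Let $\Gamma$ be a finite set of simple closed geodesics with lengths in $[1,\ell]$ on a closed hyperbolic surface $X$ of genus $g$. There is a geodesic triangulation with vertices off $\Gamma$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ meets $O(g\ell)$ edges,
\item the curves meeting any one edge together meet $O(e^{\ell/2})$ edges,
\item each curve has at most $e^{O(\ell)}$ crossings with the edges.
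\end{enumerate}
\end{lem}
\begin{proof}
Choose a maximal 1-separated subset $P$ of the complement of the curves, and subdivide its Delaunay tessellation into triangles. All edges have length at most 2. By the collar theorem \cite[Chapter 4]{Bus}, there is a constant $\mu>0$ with the following property. If the injectivity radius at a point is less than $\mu$, then the ball of radius 3 around it lies in the collar of a geodesic shorter than 1. Call the other points \emph{thick}.

We claim that every unit ball meets $O(1)$ edges. These edges lie in the concentric ball of radius 3, which contains $O(1)$ points of $P$. If the centre is thick, only $O(1)$ geodesic arcs of length at most 2 join these points. Otherwise, the edges form a graph in an annulus with $O(1)$ vertices and without contractible monogons or bigons, and the claim follows from the Euler characteristic.

A curve of $\Gamma$ is not the core of one of these collars, so it contains a thick point. The set of points within distance $\ell$ of a thick point is covered by $O(g\ell)$ unit balls: $O(g)$ for the thick points, and $O(\ell)$ for each of the at most $3g-3$ collars. This gives (i). The curves meeting a given edge lie in a ball of radius $\ell/2+2$, which is covered by $O(e^{\ell/2})$ unit balls. This gives (ii).

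Finally, a curve meets $O(\ell)$ edges, and along the curve and these edges the injectivity radius is at least $e^{-O(\ell)}$. Two geodesic segments shorter than the injectivity radius cross at most once, and (iii) follows.
\end{proof}

\begin{prop}\label{prop:short}
On any closed hyperbolic surface of genus $g$, and for any $\ell\geq1$, a 1-system contains $O(g\,\ell^2e^{\ell/2})$ curves of length at most $\ell$.
\end{prop}
\begin{proof}
At most $3g-3$ curves are shorter than 1. Apply Lemma~\ref{lem:triangulation} to the remaining curves of length at most $\ell$. The class of a curve in $U$ is determined by the parities of its crossings with the edges. So by (ii), we may take $r=O(e^{\ell/2})$ in Lemma~\ref{lem:rank}, and by (i), $E=O(g\ell)$. By (iii), the curves fall into $O(\ell)$ families, in each of which the number of crossings with the edges lies in an interval $[L,2L)$ with $L$ a power of 2. Apply Lemma~\ref{lem:rank} to each family.
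\end{proof}

\section{Crossing number}\label{section:crossing}

We write $t=k/g$, and $o(1)$ denotes a quantity that tends to zero as $t\to\infty$, uniformly in all other data. Every curve of a 1-system belongs to or crosses a fixed maximal subsystem of disjoint curves. By Theorem~\ref{thm:degree}, a 1-system of $k$ curves therefore has $t\leq12g^2$. We assume this inequality throughout the section.

\subsection{Lower bound for 1-systems}

The following lemma is a version of an inequality of Hubard and Parlier \cite[Section 3]{HP}. We use the length-area method in place of their circle packings.

\begin{lem}\label{lem:length}
Let $\Gamma$ be any system of curves, and let $\ell_X(\Gamma)$ be its total length in a hyperbolic metric $X$ on $\Sigma_g$. Then
\[\inf_X\ \ell_X(\Gamma)^2\leq16\pi(g-1)\,\crn(\Gamma).\]
\end{lem}
\begin{proof}
Add curves to $\Gamma$ so that all complementary regions are discs and there are no triple points. Give width 1 to the curves of $\Gamma$ and a small width $\eta$ to the new ones. In the dual cell decomposition, each intersection point is the centre of a quadrilateral. Make it a Euclidean rectangle, in which each side has length equal to the width of the curve crossing it. We obtain a flat cone metric of area $\crn(\Gamma)+O(\eta)$, where the implied constant does not depend on $\eta$.

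Let $X$ be the hyperbolic metric in its conformal class, and let $\varphi$ be the ratio of the hyperbolic to the flat length element. The rectangles along $\gamma\in\Gamma$ form a flat annulus of height 1, foliated by curves homotopic to $\gamma$. So $\ell_X(\gamma)$ is at most the integral of $\varphi$ over this annulus. Each rectangle lies in at most two of these annuli. By the Cauchy--Schwarz inequality,
\[\ell_X(\Gamma)^2\leq4\Big(\int\varphi\Big)^2\leq4\big(\crn(\Gamma)+O(\eta)\big)\int\varphi^2,\]
and $\int\varphi^2=4\pi(g-1)$. Let $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:crlower}
Every 1-system $\Gamma$ of $k$ curves satisfies
\[\crn(\Gamma)\geq\Big(\frac1{4\pi}-o(1)\Big)\frac{k^2\log^2t}{g}.\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:short}, in any hyperbolic metric $X$, only $O(k/\log t)$ curves of $\Gamma$ have length at most $2\log t-6\log\log t$. Hence $\ell_X(\Gamma)\geq(2-o(1))\,k\log t$, and Lemma~\ref{lem:length} applies.
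\end{proof}

\subsection{Upper bound for the minimum}

Bounds of the next type, with larger constants, are given in \cite{BJP,Bai}. Here we need a constant below $1/(4\pi)$.

\begin{lem}\label{lem:graph}
For every large even integer $b$, there is a connected cubic graph with $2b^2$ vertices and a family of at least $3^{3b/2-o(b)}$ embedded cycles of length $3b$, such that all vertices lie on the same number of these cycles.
\end{lem}
\begin{proof}
Take $b$ cyclically ordered layers, each a cycle with vertex set $\Z/2b\Z$. Join each odd vertex $v$ of a layer to the even vertex $v+1$ of the next layer. Between the last layer and the first, we allow an additional even shift, chosen below.

Consider words $(\pm j_1,\dots,\pm j_b)$ with integers $j_l\geq1$ and $\sum j_l=3b/2$. Their number is
\[2^b\binom{3b/2-1}{b-1}=3^{3b/2-o(b)}.\]
A word and an even vertex of the first layer determine a walk. In layer $l$, it takes $2j_l-1<2b$ steps in the direction given by the sign, and then moves to the next layer. Whether the walk closes up depends only on the shift and on the sum of the signed step numbers modulo $2b$. Choose the shift so that at least a fraction $1/b$ of the words close up. Take all these words, with all $b$ starting vertices. This gives distinct embedded cycles of length $3b$.

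The chosen set of words is invariant under permutations of the letters, so all layers receive the same number of visits. Within a layer, each cycle visits equally many even and odd vertices, and the family is invariant under translation by 2. Hence all vertices are visited equally often.
\end{proof}

\begin{prop}\label{prop:crupper}
We have
\[\crn(k;g)\leq\Big(\frac{1}{12\log^23}+o(1)\Big)\frac{k^2\log^2t}{g}.\]
\end{prop}
\begin{proof}
Take $m=\lfloor(2g-2)/(b^2+1)\rfloor$ disjoint copies of the graph of Lemma~\ref{lem:graph}. We can choose
\[b=(1+o(1))\,\frac{2\log t}{3\log3}\]
so that the total number $M$ of cycles is at least $k+2g$. Since $t\leq12g^2$, we have $b^2=o(g)$, and the total number of vertices is $V=(4+o(1))g$.

Thicken the graphs to oriented ribbon surfaces, choosing the cyclic order at each vertex independently at random. Two distinct cycles share a number of maximal paths, equal to the number of common vertices minus the number of common edges. Along each of these paths, they have to cross once with probability $1/2$, and need not cross otherwise.

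Let $n_v$ and $n_e$ be the numbers of cycles through a vertex $v$ and an edge $e$. Both sum to $3bM$. The $n_v$ are all equal, and there are $3V/2$ edges. So the expected sum of all pairwise intersection numbers is at most
\[\frac12\Big(\sum_v\binom{n_v}2-\sum_e\binom{n_e}2\Big)\leq\frac{(3bM)^2}{4}\Big(\frac1V-\frac2{3V}\Big)=\frac{3b^2M^2}{4V}.\]
Passing to a random subfamily, we find a thickening and $k+2g$ cycles for which this sum is at most
\[\frac{3b^2(k+2g)^2}{4V}=\Big(\frac1{12\log^23}+o(1)\Big)\frac{k^2\log^2t}{g}.\]

Connect the $m$ ribbon surfaces by $m-1$ bands. The resulting surface $Y$ has $|\chi(Y)|=m(b^2+1)-1\leq2g-3$, and hence at most $2g$ boundary components. Join these in pairs by annuli, and cap a remaining one with a one-holed torus. After adding handles to the attached pieces if necessary, we obtain $\Sigma_g$, with no disc in the complement of $Y$. Distinct cycles are non-homotopic in $Y$, and those not parallel to $\partial Y$ remain so in $\Sigma_g$. At least $k$ of the chosen cycles are of this kind.
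\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
The ratio of the constants in Propositions~\ref{prop:crlower} and \ref{prop:crupper} is $3\log^23/\pi>1.15$. The theorem follows once $t$ exceeds a sufficiently large absolute constant.
\end{proof}

\section{Outlook}

The common curve $\delta$ enters the proof of Theorem~\ref{thm:degree} by ordering the system, so that the sum in Proposition~\ref{prop:upper} telescopes. A general 1-system has no such curve. For instance, no curve crosses each boundary component of a pair of pants exactly once. We expect that this does not affect the leading term.

\begin{ques}
Does every 1-system in $\Sigma_g$ have at most $4g^2+O(g)$ curves?
\end{ques}

The two bounds in Theorem~\ref{thm:degree} are $2g\,|\chi|$ for the closed and for the once-punctured surface, respectively. The puncture corresponds to the point $p$ in our proof, and may be an artefact of it.

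\begin{ques}
Is $\Delta(g)=4g^2-4g$ for every $g\geq2$?
\end{ques}

Finally, the minimal systems of at most $5g-3$ curves constructed in \cite{Jor} are 1-systems, whereas Theorem~\ref{thm:crossing} excludes this from $Cg$ curves on.

\begin{ques}
For large $g$, up to which value of $k/g$ is $\crn(k;g)$ realised by a 1-system?
\end{ques}

\begin{thebibliography}{ABG19}

\bibitem[ABG19]{ABG} T.~Aougab, I.~Biringer and J.~Gaster, \emph{Packing curves on surfaces with few intersections}, Int. Math. Res. Not. (2019); arXiv:1610.06514.

\bibitem[AG25]{AG} T.~Aougab and J.~Gaster, \emph{From arcs to curves: quadratic growth of 1-systems}, arXiv:2508.05555.

\bibitem[Bai26]{Bai} H.~Baik, \emph{Optimizing the upper-bound constant for the crossing number of polynomial curve systems}, arXiv:2602.02144.

\bibitem[BBS24]{BBS} S.~Baader, C.~Burrin and L.~Studer, \emph{On the crossing number of arithmetic curve systems}, arXiv:2403.05194.

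\bibitem[BJP26]{BJP} S.~Baader, J.~J\"org and H.~Parlier, \emph{The crossing number of polynomial curve systems}, arXiv:2601.20588.

\bibitem[BP25]{BP} C.~Burrin and H.~Parlier, \emph{Modular systoles are extremal for the crossing number}, arXiv:2508.20958.

\bibitem[Bus92]{Bus} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FW65]{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[Gre18]{Gre} J.~E.~Greene, \emph{On curves intersecting at most once}, arXiv:1807.05658.

\bibitem[GW04]{GW} K.~R.~Goodearl and R.~B.~Warfield, \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Hae79]{Hae} W.~Haemers, \emph{On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 231--232.

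\bibitem[HP25]{HP} A.~Hubard and H.~Parlier, \emph{Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem[JMM96]{JMM} M.~Juvan, A.~Malni\v{c} and B.~Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B 68 (1996), 7--22.

\bibitem[Joh80]{Joh} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem[J\"or24]{Jor} J.~J\"org, \emph{Crossing number of curves on surfaces}, arXiv:2403.05148.

\bibitem[MRT14]{MRT} J.~Malestein, I.~Rivin and L.~Theran, \emph{Topological designs}, Geom. Dedicata 168 (2014), 221--233.

\bibitem[Par13]{Par} H.~Parlier, \emph{Kissing numbers for surfaces}, J. Topol. 6 (2013), 777--791.

\bibitem[PP20]{PP} S.~A.~Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Prz15]{Prz} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. 25 (2015), 658--670.

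\bibitem[Sch97]{Sch} P.~Schmutz Schaller, \emph{Extremal Riemann surfaces with a large number of systoles}, Contemp. Math. 201, Amer. Math. Soc., 1997, 9--19.

\bibitem[Tur79]{Tur} V.~G.~Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Math. USSR-Sb. 35 (1979), 229--250.

\end{thebibliography}

\end{document}
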